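\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\kl}[2]{D(#1\|#2)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

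\title[The degree threshold for log-additive exponential models]{The exact degree threshold for estimating log-additive exponential models in Kullback-Leibler divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider maximum likelihood estimation of a product form density on the ordered simplex of $[0,1]^d$, when the $i$-th component of the log-density is fitted by a polynomial of degree $m_i$. Butucea, Delmas, Dutfoy and Fischer obtained univariate Kullback-Leibler rates for Sobolev regularities $r_i>d$, under two restrictions on the degrees. We prove that these rates hold for all densities of all regularities $r_i\geq1$ if and only if $m_i^{2d_i}=o(n(\log n)^{2d_i-1})$ for every $i$, where $d_i=\max(i,d+1-i)$. The same condition is equivalent to an oracle inequality which requires no smoothness. For equal degrees and smooth densities we compute the loss in the critical window, and with it the exact constants at which first the rate and then consistency are lost. The results include the univariate estimator of Barron and Sheu. Finally, a modified estimator attains the univariate rate adaptively and in expectation for all regularities.
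\end{abstract}

\maketitle

\section{Introduction}

Let $\triangle=\{x\in\R^d,\ 0\leq x_1\leq\dots\leq x_d\leq1\}$. We observe independent random vectors $X^1,\dots,X^n$ whose density with respect to the uniform probability on $\triangle$ is:
\begin{equation}\label{eq:prod}
f^0(x)=\exp\Big(\sum_{i=1}^d\ell^0_i(x_i)\Big),
\end{equation}
where the $\ell_i^0$ are unknown bounded measurable functions. Randomly truncated data and maximum entropy order statistics lead to densities of product form, see \cite{BDDF}.

Butucea, Delmas, Dutfoy and Fischer \cite{BDDF} replace each $\ell_i^0$ by a polynomial of degree at most $m_i$ and maximize the likelihood. Write $\hat f_{m,n}$ for the resulting estimator and $|m|=\sum_i m_i$. For $\ell^0_i$ of Sobolev regularity $r_i$, their main result, Theorem 3.3 of \cite{BDDF}, is:
\begin{equation}\label{eq:rate}
\kl{f^0}{\hat f_{m,n}}=O_\P\Big(\sum_{i=1}^d m_i^{-2r_i}+\frac{|m|}{n}\Big),
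\end{equation}
under the assumptions:
\begin{equation}\label{eq:old}
r_i>d,\qquad m_i\to\infty,\qquad |m|^{2d}\sum_{i=1}^d m_i^{-2r_i}\to0,\qquad |m|^{2d+1}=o(n).
\end{equation}
This extends the theorem of Barron and Sheu \cite{BS} for $d=1$, which in the polynomial case requires $r\geq2$ and $m^3=o(n)$.

We show that all of \eqref{eq:old} can be replaced by the single condition:
\begin{equation}\label{eq:new}
m_i^{2d_i}=o\big(n(\log n)^{2d_i-1}\big)\quad\text{for }1\leq i\leq d,\qquad\text{where } d_i=\max(i,d+1-i),
\end{equation}
and that this condition is necessary. Under \eqref{eq:new}, the estimator satisfies an oracle inequality for every density \eqref{eq:prod}. If \eqref{eq:new} fails, then the loss is unbounded in probability for some density with affine logarithm, although such a density belongs to all the models. We also describe the transition. For example, let $d=1$, let $\log f^0$ have a square integrable derivative, and let $m^2\sim\tau n\log n$. Then:
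\[
\kl{f^0}{\hat f_{m,n}}=(1+o_\P(1))\frac{m}{2n}+n^{\frac{\tau}{4b}-1+o_\P(1)},\qquad b=\min(f^0(0),f^0(1)).
\]
So the rate $m/n$ is lost at $m^2\sim2b\,n\log n$, and consistency is lost at $m^2\sim4b\,n\log n$.

The proofs in \cite{BS,BDDF} keep $\log\hat f_{m,n}$ uniformly bounded, as does the analysis of additive log-spline models by Stone \cite{St}. Another route to the Kullback-Leibler loss goes through the Hellinger distance and needs a tail bound on the likelihood ratio, see Wong and Shen \cite{WS} and Kaji \cite{Ka}. Near the threshold, that tail is the main difficulty. Close to an endpoint, the polynomials have more degrees of freedom than there are observations. The fitted density then develops spikes at the extreme observations, and its logarithm is unbounded.

The underlying phenomenon is known in approximation theory. Coppersmith and Rivlin \cite{CR} and Rakhmanov \cite{Ra2} studied the growth of polynomials bounded on an equispaced grid, and Adcock, Platte and Shadrin \cite{APS} treated grids distributed according to a Jacobi weight. For random points, the results of Cohen, Davenport and Leviatan \cite{CDL} and of Xu and Zhang \cite{XZ} identify the power of $n$ at which polynomial least squares becomes unstable. We need the exact exponential growth rate for random points, which is Proposition \ref{prop:remez}. The potential used there is modelled on the constrained equilibrium problem of \cite{Ra1,DS}. We also have to prevent the error made in the interior, which is large for rough densities, from being amplified at the endpoints. For this we combine a cutoff that preserves the degree with the hole-filling technique of Widman \cite{Wi}.

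The adaptive estimator of \cite[Theorem 4.1]{BDDF} attains the rate $n^{-2\min(r)/(2\min(r)+1)}$ in probability when all $r_i>d$. We show that for a common regularity $r$, some choice of degrees gives this rate for $\hat f_{m,n}$ if and only if $r\geq d$. The obstruction is specific to the estimator. Bounding the oscillation of the log-density, and using the progressive mixture of Catoni \cite{Ca} and Yang \cite{Ya}, gives the rate for all $r_i\geq1$, adaptively and in expectation. This last step uses standard tools.

Section \ref{sec:not} fixes the notation. Section \ref{sec:main} states the results on maximum likelihood, and Section \ref{sec:adapt} the result on adaptation. Deterministic facts on polynomials are collected in Section \ref{sec:poly} and statistical preliminaries in Section \ref{sec:prelim}. The theorems are proved in Sections \ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3}.

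\section{Notation}\label{sec:not}

Let $d\geq1$ and $I=[0,1]$. Densities on $\triangle$ are taken with respect to the uniform probability $\mu$, and $\kl{f}{g}=\int f\log(f/g)\,d\mu$. The $i$-th marginal $q_i$ of $\mu$ is proportional to $t^{i-1}(1-t)^{d-i}dt$. The reflection $x\mapsto(1-x_d,\dots,1-x_1)$ preserves $\mu$. It exchanges the endpoint $1$ of coordinate $i$ with the endpoint $0$ of coordinate $d+1-i$, so we state endpoint estimates only at $0$.

A function on $\triangle$ is \emph{additive} if $u(x)=\sum_iu_i(x_i)$. Its \emph{components} $u_i$ are made unique by requiring that they all have the same average over $[1/4,3/4]$. Evaluating $u$ at the points $(0,\dots,0,t,1,\dots,1)$ shows that $\norm{u_i}_\infty\leq C\norm{u}_\infty$. A density $f^0=e^{\ell^0}$ has a \emph{product form} if $\ell^0$ is additive, measurable and bounded.

For $r\in\N^*$, the space $W^2_r(q_i)$ consists of the $h\in\LL^2(q_i)$ with $h^{(r-1)}$ absolutely continuous and $h^{(r)}\in\LL^2(q_i)$. For $r\in(\N^*)^d$, let $\ck_r$ be the set of product form densities with $\ell_i^0\in W^2_{r_i}(q_i)$ for all $i$. Let $\ck_r(\kappa)$ be the subset on which all $\norm{\ell_i^0}_\infty$ and $\norm{(\ell_i^0)^{(r_i)}}_{\LL^2(q_i)}$ are at most $\kappa$.

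We write $P=f^0\mu$, $P_n$ for the empirical measure, and $\nu h$ or $\nu[h]$ for $\int h\,d\nu$. The space of polynomials of degree at most $k$ is $\cp_k$. Throughout:
\[
L=\log n,\qquad N=d+1,\qquad s_a=(L^{30d}/n)^{1/a}\quad\text{for }1\leq a\leq d.
\]
The positive constants $c,C$ may depend on $d$, on $f^0$ and on parameters that have been fixed, but not on $n$ or $m$. We take $n$ large, and ``w.h.p.'' means with probability tending to $1$. The symbol $\omega_n$ stands for any deterministic sequence which is $O(n^{-K})$ for every $K$.

\section{Additive exponential series model}\label{sec:main}

For $m\in(\N^*)^d$, let $V_m$ be the space of additive functions with $u_i\in\cp_{m_i}$ for all $i$. Let $\cf_m$ be the set of densities $e^u$ with $u\in V_m$. This is the model of \cite{BDDF}, written without a basis. The estimator $\hat f_{m,n}=e^{\hat\ell}$ maximizes $P_n\log f$ over $\cf_m$. The information projection $f^*_m=e^{\ell^*}$ minimizes $\kl{f^0}{f}$ over $\cf_m$. We set $\hat P=\hat f_{m,n}\mu$ and $P^*=f_m^*\mu$.

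\begin{lem}
If $m_i\leq n$ for all $i$, then $f^*_m$ and, almost surely, $\hat f_{m,n}$ exist and are unique. Moreover:
\begin{equation}\label{eq:score}
\hat Pu=P_nu\quad\text{and}\quad P^*u=Pu\qquad\text{for all }u\in V_m.
\end{equation}
\end{lem}

\begin{proof}
The map $u\mapsto P_nu-\log\mu[e^u]$ is strictly concave on $V_m$ modulo constants. It tends to $-\infty$ along the ray through $u$ unless $P_nu=\max u$. Almost surely the observations are interior points with distinct coordinates. Hence $P_nu=\max u$ forces each $u_i'$ to have $n$ zeros, and $u$ to be constant. So there is a unique maximizer, and \eqref{eq:score} is the first order condition. The same argument applies to $P$, which has full support.
\end{proof}

Our main result is the following.

\begin{theo}\label{theo:main}
Let $m=m(n)$ be any sequence with $1\leq m_i\leq n$. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:new} holds.
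\item[(ii)] For every density $f^0$ with a product form and every $\epsilon>0$:
\[
\kl{f^0}{\hat f_{m,n}}\leq(1+\epsilon)\min_{f\in\cf_m}\kl{f^0}{f}+O_\P\Big(\frac{|m|}{n}\Big).
\]
\item[(iii)] The rate \eqref{eq:rate} holds for every $r\in(\N^*)^d$ and every $f^0\in\ck_r$.
\item[(iv)] $\kl{f^0}{\hat f_{m,n}}=O_\P(1)$ whenever $\log f^0$ is affine.
\end{enumerate}
\end{theo}

It determines the regularities for which maximum likelihood reaches the univariate rate.

\begin{cor}\label{cor:range}
Let $r\in(\N^*)^d$ and $\gamma=2\min(r)/(2\min(r)+1)$. There is a sequence $m(n)$, with $m_i\leq n$, such that $\kl{f^0}{\hat f_{m,n}}=O_\P(n^{-\gamma})$ for all $f^0\in\ck_r$ if and only if $r_i\geq\gamma d_i$ for all $i$. When all $r_i$ are equal, this means $r_i\geq d$.
\end{cor}

To describe the critical window, we define for $a\in\N^*$ and $x>0$:
\[
c_a=2^{-2a-1}\binom{2a}{a},\qquad\Lambda_a(x)=\Big(2-\frac1a\Big)(c_ax)^{1/(2a-1)}.
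\]

\begin{theo}\label{theo:crit}
Let $m_1=\dots=m_d=k$, with $k^{2d}\sim\tau n(\log n)^{2d-1}$ and $0<\tau<\infty$. Let $f^0\in\ck_r$ be continuous, with $r_i\geq d$ for all $i$. Set $b=\min(f^0(0,\dots,0),f^0(1,\dots,1))$ and $\lambda=\Lambda_d(\tau/b)$. Then:
\begin{equation}\label{eq:crit}
\kl{f^0}{\hat f_{m,n}}=(1+o_\P(1))\frac{|m|}{2n}+n^{\lambda-1+o_\P(1)}.
\end{equation}
In particular, in probability, the loss is equivalent to $|m|/(2n)$ if $\lambda<1/(2d)$ and is of larger order if $\lambda>1/(2d)$. It tends to $0$ if $\lambda<1$ and to $+\infty$ if $\lambda>1$.
\end{theo}

\begin{rem}\label{rem:blow}
If $m_i^{2d_i}/(n(\log n)^{2d_i-1})\to\infty$ for some $i$, then for \emph{every} $f^0$ with a product form the loss exceeds any fixed power of $n$ w.h.p. This applies to the usual choice $m_i=\lfloor n^{1/(2r_i+1)}\rfloor$ as soon as $r_i<d_i$ for one index $i$.
\end{rem}

\begin{rem}
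Theorem \ref{theo:main} covers all degrees and all product form densities. The exact constant of Theorem \ref{theo:crit} is proved only for equal degrees and $r_i\geq d$, and we do not decide consistency when $\lambda=1$.
\end{rem}

\section{Adaptive estimation}\label{sec:adapt}

Let $n\geq2$, $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. For $1\leq k,l\leq n$, let $\tilde f_{k,l}$ maximize the likelihood of $X^1,\dots,X^{n_1}$ over the densities $e^u\in\cf_{(k,\dots,k)}$ with $\max u-\min u\leq l$. Modulo constants, this is a strictly concave problem on a compact convex set. For $0\leq j\leq n_2$, let $\bar f_j$ be the mixture of the $\tilde f_{k,l}$ with weights proportional to $2^{-k-l}\prod_{p=1}^j\tilde f_{k,l}(X^{n_1+p})$. The final estimator is $\bar f=(n_2+1)^{-1}\sum_{j=0}^{n_2}\bar f_j$. It depends neither on $r$ nor on $\kappa$.

\begin{theo}\label{theo:adapt}
For all $r\in(\N^*)^d$ and $\kappa>0$ there is a constant $C$ such that, for all $n\geq2$:
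\[
\sup_{f^0\in\ck_r(\kappa)}\E\,\kl{f^0}{\bar f}\leq Cn^{-\frac{2\min(r)}{2\min(r)+1}}.
\]
\end{theo}

\section{Appendix: Inequalities for polynomials}\label{sec:poly}

\subsection{Classical bounds}

Let $p\in\cp_k$, $k\geq1$. Markov's inequality on $I$ reads $\norm{p'}_\infty\leq2k^2\norm p_\infty$. The standard estimate of the Christoffel function of a Jacobi weight, see \cite[Section 6.3]{Ne}, gives for $t\in I$:
\begin{equation}\label{eq:chris}
p(t)^2\leq Cw_{i,k}(t)\int p^2dq_i,\qquad w_{i,k}(t)=k\,(t+k^{-2})^{\frac12-i}\,(1-t+k^{-2})^{i-d-\frac12}.
\end{equation}

With $t=\sin^2(\theta/2)$, the space $\cp_k$ becomes the space of even trigonometric polynomials of degree at most $k$. We also use the variable $y=k\theta/2$, so that $t=\sin^2(y/k)$. A \emph{cell} is an interval whose length in $y$ is between $1$ and $2$. By Bernstein's inequality, the $j$-th derivative of $p$ in $y$ is bounded by $2^j\norm p_\infty$. So on a cell $\mathcal C$, the function $p$ differs from its Taylor polynomial in $y$ of degree $\lfloor L\rfloor$ by at most $\omega_n\norm p_\infty$. Markov's inequality for this Taylor polynomial gives, for two points $t,t'$ of $\mathcal C$:
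\begin{equation}\label{eq:cell}
|p(t)-p(t')|\leq2L^2|y-y'|\max_{\mathcal C}|p|+\omega_n\norm p_\infty.
\end{equation}
The scale $s_a$ was chosen so that:
\begin{equation}\label{eq:dense}
t^{a-1/2}/k\geq cL^{14d}/n\qquad\text{if } t\geq s_a\text{ and }k^{2a}\leq CnL^{2a-1}.
\end{equation}
For $t\leq3/4$, the left hand side is comparable to $dq_a/dy$.

The Jackson kernel $\cj_h(\theta)=\big(\sin(h\theta/2)/(h\sin(\theta/2))\big)^{2N}$ has degree $N(h-1)$. It satisfies $\cj_h(0)=1$ and $0\leq\cj_h(\theta)\leq\min(1,|h\sin(\theta/2)|^{-2N})$. For $0<s\leq1/4$ and $h=\lceil s^{-1/2}\rceil$, it is a polynomial $\pi_s(t)$ of degree at most $Ns^{-1/2}$, with all its zeros in $(0,1]$. We have:
\begin{equation}\label{eq:jackson}
c\ind_{[0,s]}\leq\pi_s\leq C\chi_s\ \text{ on }I,\qquad\pi_s\geq1\ \text{ on }(-\infty,0],\qquad\text{where }\chi_s(t)=\prod_{j=1}^N\frac{js}{t+js}.
\end{equation}

\subsection{Bounded approximations}

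The next lemma is a construction of de la Vall\'ee Poussin type.

\begin{lem}\label{lem:bias}
For $f^0\in\ck_r(\kappa)$ and $m\in(\N^*)^d$, there is $e^g\in\cf_m$ with $\norm g_\infty\leq C$ and:
\[
P[(g-\ell^0)^2]+\kl{f^0}{e^g}\leq C\sum_{i=1}^dm_i^{-2r_i}.
\]
The constant depends only on $d$, $r$ and $\kappa$.
\end{lem}

\begin{proof}
Fix $i$ and let $h=\lfloor m_i/(4N+1)\rfloor$. If $h<r_i$, put $p_i=0$. Otherwise, consider:
\[
\Psi(t,t')=1-\big(1-\cj_h(\theta-\theta')\big)\big(1-\cj_h(\theta+\theta')\big).
\]
This is a symmetric polynomial of degree at most $2Nh$ in each variable. It equals $1$ on the diagonal, and $0\leq\Psi\leq C(1+h|\theta-\theta'|)^{-2N}$. Let $K$ be the reproducing kernel of $\cp_{(2N+1)h}$ in $\LL^2(q_i)$. The integral operator $\mathcal S$ with kernel $K\Psi$ fixes $\cp_h$ and takes values in $\cp_{m_i}$.

We have $w_{i,h}(t)\leq Cw_{i,h}(t')(1+h|\theta-\theta'|)^{2d}$ and $w_{i,h}(t')q_i(dt')\leq Ch\,d\theta'$. So \eqref{eq:chris} yields:
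\[
\int|K\Psi|(t,t')\,q_i(dt')\leq C\int_0^\pi h(1+h|\theta-\theta'|)^{d-2N}d\theta'\leq C.
\]
Thus $\mathcal S$ is bounded on $\LL^\infty$ and, by Schur's test, on $\LL^2(q_i)$, uniformly in $h$. Put $p_i=\mathcal S\ell_i^0$. By \cite[Lemma 6.10]{BDDF}, which holds for all $r_i\geq1$, the $\LL^2(q_i)$ distance from $\ell_i^0$ to $\cp_h$ is at most $Ch^{-r_i}\norm{(\ell_i^0)^{(r_i)}}_{\LL^2(q_i)}$.

In both cases $\norm{p_i}_\infty\leq C$ and $\norm{p_i-\ell_i^0}_{\LL^2(q_i)}\leq Cm_i^{-r_i}$. Set $p(x)=\sum_ip_i(x_i)$ and $g=p-\log P[e^{p-\ell^0}]$. Since all these functions are bounded, we have $|g-p|\leq CP|p-\ell^0|$ and $\kl{f^0}{e^g}=P[e^{g-\ell^0}-1-(g-\ell^0)]\leq CP[(g-\ell^0)^2]$.
\end{proof}

\subsection{A cutoff which preserves the degree}

For $\sigma>0$, the harmonic measure of $I$ seen from $-\sigma$ is the probability:
\[
\varpi_\sigma(dt)=\frac{\sqrt{\sigma(1+\sigma)}}{\pi(t+\sigma)\sqrt{t(1-t)}}\,dt.
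\]
For a polynomial $Q$ we set $\cg_s(Q)=\max_{1\leq j\leq N}\exp(\varpi_{js}[\log|Q|])$.

\begin{lem}\label{lem:cut}
Let $0<s\leq1/4$, $k\geq Ns^{-1/2}$ and $Q\in\cp_k$. There is $\tilde Q\in\cp_k$ such that $|\tilde Q-\chi_sQ|\leq C\cg_s(Q)\chi_s$ on $I$, where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Let $\sigma\in\{s,\dots,Ns\}$ and $\Phi=1+2\sigma+2\sqrt{\sigma+\sigma^2}$. Then $\log\Phi$ is the value at $-\sigma$ of the Green function of $\mathbb C\setminus I$ with pole at infinity. Subtracting $k$ times this Green function from $\log|Q|$ gives a subharmonic function which is bounded above. Hence $|Q(-\sigma)|\leq\Phi^k\cg_s(Q)$.

Let $l=\deg\pi_s$ and $R(t)=\mathrm T_{k-l}(1-2t)\pi_s(t)$, where $\mathrm T_{k-l}$ is the Chebyshev polynomial. By \eqref{eq:jackson}, $|R|\leq C\chi_s$ on $I$. Also $R(-\sigma)\geq\Phi^{k-l}/2\geq c\Phi^k$, since $l\sqrt\sigma\leq C$. Write $\chi_s(t)=\sum_j\alpha_js/(t+js)$, where the $\alpha_j$ depend only on $N$, and set:
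\[
\tilde Q(t)=\sum_{j=1}^N\frac{\alpha_js}{t+js}\Big(Q(t)-\frac{Q(-js)}{R(-js)}R(t)\Big).
\]
The poles cancel, so $\tilde Q\in\cp_k$. The bound follows from $|Q(-js)/R(-js)|\leq C\cg_s(Q)$.
\end{proof}

\subsection{An entire function with prescribed zeros}\label{sec:entire}

Fix $a\in\N^*$ and $\eta,\xi>0$, and let $Y=\xi L$. For $z\in\mathbb C$ and $y\geq0$, define, with the principal square root:
\[
U(z)=\eta\int_0^1\Re\sqrt{Y^2u^2-z^2}\;d(u^{2a-1}),\qquad
\cn(y)=\frac\eta\pi\int_0^1\sqrt{(y^2-Y^2u^2)_+}\;d(u^{2a-1}).
\]
The identity $\int_0^\infty\log|1-z^2/(x^2+\alpha^2)|\,dx=\pi(\Re\sqrt{\alpha^2-z^2}-\alpha)$, with $\alpha=Yu$, shows that:
\begin{equation}\label{eq:pot}
U(z)=U(0)+\int_0^\infty\log|1-z^2/y^2|\,d\cn(y),\qquad 2U(0)=\Big(2-\frac1a\Big)\eta\xi L.
\end{equation}
From $2(\Re\sqrt w)^2=|w|+\Re w$ we obtain, for complex $z$ and real $y$:
\begin{equation}\label{eq:U}
\begin{gathered}
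\eta|\Im z|\leq U(z)\leq\eta(|z|+Y),\\
U(0)-\eta|y|\leq U(y)\leq\min\Big(U(0),\,\eta\sqrt{(Y^2-y^2)_+}\Big).
\end{gathered}
\end{equation}
The function $U$ varies by $O(\sqrt L)$ on every disc of radius $1$. Indeed, $\Re\sqrt w$ is H\"older of order $1/2$, and $U$ has bounded gradient for $|z|\geq2Y$. If the integral defining $\cn$ is extended to all $u>0$, it becomes $\eta c_aY^{1-2a}y^{2a}$. Therefore:
\begin{equation}\label{eq:N}
d\cn(y)\leq\eta c_aY^{1-2a}\,d(y^{2a}),\quad\text{with equality on }[0,Y].
\end{equation}
Moreover $\cn'\leq C$, by \eqref{eq:N} for $y\leq2Y$ and by differentiation for $y\geq2Y$.

Let $h=\lfloor\sqrt L\rfloor$. The intervals $\cn^{-1}(((l-1)h,lh])$, $l\geq1$, are called \emph{blocks}. They have length at least $ch$. Let $\varrho=L^{-C_0}$ for a fixed $C_0\geq1$. A set $Z\subset\R\setminus\{0\}$ is \emph{admissible} if it is symmetric, has exactly $h$ points in each block, and its points are at mutual distance at least $\varrho$. For such a set, put:
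\[
G(z)=e^{U(0)}\prod_{\zeta\in Z,\ \zeta>0}(1-z^2/\zeta^2).
\]

\begin{lem}\label{lem:G}
Uniformly over admissible $Z$ and $z\in\mathbb C$:
\[
\Big|\log\frac{|G(z)|}{\min(1,\dist(z,Z))}-U(z)\Big|\leq Ch\log(L+|z|),
\]
where the quotient means $|G'(z)|$ if $z\in Z$.
\end{lem}

\begin{proof}
Suppose first that $\dist(z,Z)\geq\varrho/3$, and let $\varphi(y)=\log|1-z^2/y^2|$. On $Z$ we have $|\varphi|\leq\Xi$, where $\Xi=C\log(L+|z|)$ with $C$ large. Let $\bar\varphi$ be $\varphi$ truncated to $[-\Xi,\Xi]$. Since $|1-z^2w|$ is convex in $w$, the function $\bar\varphi$ has at most two intervals of monotonicity on $(0,\infty)$. Its total variation is thus at most $4\Xi$. The counting function of $Z\cap(0,\infty)$ differs from $\cn$ by at most $h$. Integration by parts gives:
\[
\Big|\log|G(z)|-U(0)-\int\bar\varphi\,d\cn\Big|\leq4\Xi h.
\]
Furthermore $\varphi=\bar\varphi$ for $y\geq2|z|$, and by scaling:
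\[
\int|\varphi-\bar\varphi|\,d\cn\leq C\int_0^{2|z|}e^{(|\varphi|-\Xi)/4}dy\leq C|z|e^{-\Xi/4}\leq C.
\]
With \eqref{eq:pot}, this proves the claim for such $z$. On the disc $|z-\zeta|\leq\varrho/3$, $\zeta\in Z$, apply the maximum and minimum principles to the harmonic function $\log|G(z)/(z-\zeta)|$.
\end{proof}

\section{Preliminary elements for the proofs}\label{sec:prelim}

In this section $f^0$ is any density with a product form, and $m_i\leq n$ for all $i$.

\subsection{Components of log-densities}

Let $\phi(y)=e^y-1-y$ and $\rho(y)=\sqrt{1+y^2}-1$. The function $\rho$ is even and convex, and is comparable to $\min(y^2,|y|)$. We have $\phi\geq c\rho$, $|y|\leq1+\rho(y)$ and $\rho(y+z)\leq2\rho(y)+2\rho(z)$. Its convex conjugate is $1-\sqrt{1-z^2}\leq z^2$ on $[-1,1]$, so for all $\epsilon>0$:
\begin{equation}\label{eq:young}
|yz|\leq\epsilon\rho(y)+z^2/\epsilon\qquad\text{if }|z|\leq\epsilon.
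\end{equation}
For $0\leq s\leq1/4$, let $\triangle_s=\{x\in\triangle,\ x_d\geq s,\ x_1\leq1-s\}$, and let $I_{i,s}$ be its projection on the $i$-th axis.

\begin{lem}\label{lem:comp}
For every additive $u$ we have $\int_{I_{i,s}}\rho(u_i)\,dq_i\leq C\int_{\triangle_s}\rho(u)\,d\mu$, where $C$ depends only on $d$. The same holds with $y^2$ in place of $\rho(y)$.
\end{lem}

\begin{proof}
Let $t\leq t'$ in $I_{i,s}$. Choose ordered coordinates $x_j\leq t/2$ for $j<i$ and $x_j\geq(1+t')/2$ for $j>i$. These choices have volume $c\,t^{i-1}(1-t')^{d-i}$, which dominates, up to a constant, the product of the densities of $q_i$ at $t$ and $t'$. Inserting $t$ or $t'$ as $i$-th coordinate gives two points $x,x'\in\triangle_s$, and $\rho(u_i(t)-u_i(t'))\leq2\rho(u(x))+2\rho(u(x'))$. By integration:
\[
\iint_{I_{i,s}^2}\rho(u_i(t)-u_i(t'))\,q_i(dt)q_i(dt')\leq C\int_{\triangle_s}\rho(u)\,d\mu.
\]
Restrict $t'$ to $[1/4,3/4]$ and use Jensen's inequality. This gives the claim for $u_i-\bar u$, where $\bar u$ is the common average of the components. The identity $d\cdot\bar u=u-\sum_i(u_i-\bar u)$ then gives the same bound for $\rho(\bar u)$. The proof for squares is identical.
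\end{proof}

\begin{lem}\label{lem:basic}
Let $e^\ell\in\cf_m$, $\tilde P=e^\ell\mu$, $\ce=\kl{f^0}{e^\ell}$ and $H=\sum_i\norm{\ell_i}_\infty$. Then:
\begin{gather}
\int\rho(\ell_i-\ell_i^0)\,dq_i\leq C\ce,\qquad\int(|\ell_i|-C)_+\,dq_i\leq C\ce,\label{eq:b1}\\
H\leq C\big(1+\ce\max_im_i^{2d_i}\big),\qquad\max\ell\leq C\log(n+H),\label{eq:b2}\\
-\tilde P[\chi\ell]\leq2L(\tilde P\chi+n^{-2})\qquad\text{for all measurable }0\leq\chi\leq1.\label{eq:b3}
\end{gather}
\end{lem}

\begin{proof}
Since $\ce=P\phi(\ell-\ell^0)$, Lemma \ref{lem:comp} gives \eqref{eq:b1}. By Markov's inequality, $|\ell_i|\geq\norm{\ell_i}_\infty/2$ on an interval of length $1/(4m_i^2)$. Its $q_i$-measure is at least $cm_i^{-2d_i}$, which gives the bound on $H$. Similarly, $\ell\geq\max\ell-1$ on the image of $\triangle$ under the homothety of ratio $1/(1+2n^2H)$ centered at a maximum point. As $\mu[e^\ell]=1$, this bounds $\max\ell$. Finally, $-\ell e^\ell\leq2Ln^{-2}$ where $\ell\leq-2L$, which gives \eqref{eq:b3}.
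\end{proof}

\subsection{The empirical process}

Let $W\subset\LL^2(P)$ be a finite dimensional space of functions, with reproducing kernel $K_W$. Set $v_W(x)=(P_n-P)K_W(x,\cdot)$. Then $v_W\in W$ and:
\begin{equation}\label{eq:repr}
(P_n-P)w=P[v_Ww]\quad\text{for }w\in W,\qquad\E\,P[v_W^2]\leq\dim W/n.
\end{equation}

\begin{lem}\label{lem:v}
Let $W\subset\psi V_m$, where $\psi$ is a measurable function with $n^{-\Gamma}\leq\psi\leq1$ and $\Gamma$ is fixed. Suppose that $K_W(x,x)\leq CnL^{2d-1}$ on $\triangle$. Then w.h.p., for all $x\in\triangle$:
\[
|v_W(x)|\leq L^{d+1}\sqrt{K_W(x,x)/n}+1/n.
\]
\end{lem}

\begin{proof}
The variable $K_W(x,X^1)$ has second moment $K_W(x,x)$ and is bounded in absolute value by $(CnL^{2d-1}K_W(x,x))^{1/2}$. By Bernstein's deviation inequality, at a fixed $x$ the bound without the term $1/n$ fails with probability at most $2\exp(-cL^{3/2})$. By Markov's inequality for polynomials, $v_W/\psi$ and $\sqrt{K_W(x,x)}/\psi(x)$ are Lipschitz with constant $n^C$. So a union bound over a grid of polynomial size suffices.
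\end{proof}

For the rest of this section we fix a coordinate $a$, and write $\nu$ and $\nu_n$ for the $a$-th marginals of $P$ and $P_n$.

\begin{lem}\label{lem:samp}
W.h.p., the following hold for both $\bar\nu=\nu_n$ and $\bar\nu=\nu$.
\begin{enumerate}
\item[(a)] Let $\tilde\nu$ be a probability on $I$ with the same moments as $\bar\nu$ up to order $Ns_a^{-1/2}$. Then $\tilde\nu([0,s])\leq Cs^a$ and $\tilde\nu\chi_s\leq Cs^a$ for all $s\geq s_a$.
\item[(b)] Let $Q\geq0$ on $I$ be a polynomial of degree at most $k=\lceil(nL^{2a-1})^{1/(2a)}\rceil$, and let $s=2^js_a\leq1/4$ with $j\in\N$. Then each of $\bar\nu[Q\ind_{(s,2s]}]$ and $\int_s^{2s}Q\,dq_a$ is at most $C$ times the other plus $\omega_n\norm Q_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Split each interval $(s,2s]$ of (b) into cells, and each cell into $\lceil L^5\rceil$ parts of equal length in $y$. By \eqref{eq:dense}, the expected number of observations in each part, and in $[0,s_a]$, is at least $cL^9$. By Chernoff's bound, w.h.p.\ all these numbers are within a factor $2$ of their expectations.

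This gives the first bound of (a) for $\bar\nu$. The second follows by dyadic summation, since $N>a$. For $s\leq1/4$, \eqref{eq:jackson} gives $\tilde\nu([0,s])\leq C\tilde\nu\pi_s=C\bar\nu\pi_s\leq Cs^a$. Larger $s$ are trivial, and summation again bounds $\tilde\nu\chi_s$.

For (b) we apply \eqref{eq:cell} twice, with errors $\omega_n\norm Q_\infty$. First, the maximum of $Q$ on a cell is at most $CL^2$ times its average in $y$. Second, the oscillation of $Q$ on each part is therefore at most $C/L$ times that average. Since $dq_a/dy$ varies by a bounded factor on the cell, summing over parts and cells proves (b).
\end{proof}

\subsection{Polynomials bounded at the observations}

\begin{prop}\label{prop:remez}
Let $\tau,b>0$, let $k^{2a}\sim\tau nL^{2a-1}$, and set $\lambda=\Lambda_a(\tau/b)$.
\begin{enumerate}
\item[(a)] Suppose that $d\nu/dt\geq(b+o(1))at^{a-1}$ as $t\to0$, and let $\lambda'>\lambda$. Then w.h.p., every $Q\in\cp_k$ with $Q\geq0$ on $I$ satisfies:
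\[
\max_{[0,s_a]}Q\leq n^{\lambda'}\max\{Q(X_a^j),\ X^j_a\leq2s_a\}+\omega_n\norm Q_\infty.
\]
\item[(b)] Suppose that $d\nu/dt\leq(b+o(1))at^{a-1}$ as $t\to0$, and let $0<\lambda'<\lambda$. Set $t_*=\min_jX^j_a$ and $\delta=k^{-2}n^{-\lambda'/2}$. Then w.h.p., uniformly over the probabilities $\tilde\nu$ on $I$ with the same moments as $\nu_n$ up to order $k$:
\[
\tilde\nu(|t-t_*|\leq\delta)\geq(1-o(1))/n,\qquad\tilde\nu(\delta<|t-t_*|\leq5\delta)=o(1/n).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $y_j=k\arcsin\sqrt{X_a^j}$. On $[0,L^{17d}]$, the mean measure of these points is at least in case (a), and at most in case (b):
\begin{equation}\label{eq:intens}
(1+o(1))\,\frac b\tau\,L^{1-2a}\,d(y^{2a}).
\end{equation}
In both cases its density is at most $Cy^{2a-1}$ everywhere. Counting close pairs in expectation shows that, for $C_0$ large, the points $\pm y_j$ with $y_j\leq L^{17d}$ are w.h.p.\ at mutual distance at least $\varrho=L^{-C_0}$. For $|z|\leq L^{17d}$, the error in Lemma \ref{lem:G} is $o(L)$.

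\emph{Proof of (a).} By the definition of $\Lambda_a$, we can choose $\eta\in(1,2)$ and $\xi$ with:
\[
\eta c_a\xi^{1-2a}<b/\tau\quad\text{and}\quad(2-1/a)\eta\xi<\lambda'.
\]
By \eqref{eq:N} and \eqref{eq:intens}, each block inside $[0,L^{17d}]$ contains on average at least $(1+c)h$ points $y_j$. With probability at least $1-L^{C}e^{-ch}$, each of them contains at least $h$. Select $h$ points $y_j$ in each of these blocks, and complete them to an admissible set $Z$.

By the Fej\'er-Riesz theorem, $Q(\sin^2(y/k))=|R(y)|^2$ for real $y$, where $R$ is an exponential sum with frequencies in $[-1,1]$. In particular $|R(z)|\leq\norm Q_\infty^{1/2}e^{|\Im z|}$. Let $y_0=k\arcsin\sqrt{s_a}$, so that $L^{15}\leq y_0\leq L^{16d}$. Fix $y\in[0,y_0]\setminus Z$ and set $T=L\log L$. We integrate:
\[
\frac{R(z)\,e^{-(z-y)^2/T}}{G(z)(z-y)}
\]
over a rectangle around $y$. Its horizontal sides are $\Im z=\pm(\eta-1)T/2$. Its vertical sides are at a distance between $T$ and $T+1$ from $y$, and at least $\varrho/3$ from $Z$. By Lemma \ref{lem:G} and \eqref{eq:U}, on the contour the integrand is at most:
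\[
\norm Q_\infty^{1/2}\exp\Big(-(\eta-1)|\Im z|+\frac{(\Im z)^2-(\Re z-y)^2}{T}+o(L)\Big)\leq\norm Q_\infty^{1/2}e^{-cT}.
\]
For $\zeta\in Z$ inside the rectangle, the same bounds give $|G'(\zeta)|\geq e^{-o(L)}$. They also show that $|G(y)|$ and $|G(y)/(y-\zeta)|$ are at most $e^{U(0)+o(L)}$. There are $O(T)$ such points $\zeta$, so the residue theorem yields:
\[
|R(y)|\leq e^{U(0)+o(L)}\max_\zeta|R(\zeta)|+\omega_n\norm Q_\infty^{1/2}.
\]
Since $T=o(y_0)$, each $|\zeta|$ corresponds to an observation $X_a^j\leq2s_a$. Squaring and using \eqref{eq:pot} proves (a).

\emph{Proof of (b).} Choose $\eta\in(0,1)$ and $\xi$ with:
\[
\eta c_a\xi^{1-2a}>b/\tau\quad\text{and}\quad\lambda'':=(2-1/a)\eta\xi>\lambda'.
\]
Now each block inside $[0,Y]$ contains w.h.p.\ at most $h$ points $y_j$. Take an admissible $Z$ which contains all these points. The blocks in question cover $(0,Y-Ch]$, by the equality in \eqref{eq:N}. By \eqref{eq:U}, at every $y_j$ we thus have either $G(y_j)=0$ or $U(y_j)\leq C\sqrt{Lh}=o(L)$. The smallest point $y_*$ is $O_\P(L^{1-1/(2a)})$, because $f^0$ is bounded below. Hence w.h.p.\ $y_*\in Z$ and $U(y_*)=U(0)-o(L)$.

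Let $\beta(z)=(L\sin(z/L)/z)^{ph}$, where $p$ is a large fixed integer, and set:
\[
F(z)=\Big(\frac{G(z)\beta(z)}{z^2-y_*^2}\Big)^2.
\]
On $\R$ we have $|\beta(y)|\leq(2L/(L+|y|))^{ph}$. So Lemma \ref{lem:G} gives, for real $y$:
\begin{equation}\label{eq:F}
F(y)+(G\beta)^2(y)\leq e^{2U(y)+o(L)}(1+|y|)^{-2h},\qquad F(y_*)=n^{\lambda''+o(1)}.
\end{equation}
The function $F$ is even, entire, and of exponential type at most $2\eta+o(1)$. By the Paley-Wiener theorem and Poisson summation, the formula $Q(\sin^2(y/k))=\sum_{l\in\mathbb Z}F(y+\pi kl)$ defines a polynomial $Q\geq0$ on $I$, of degree at most $(\eta+o(1))k\leq k-2$. For $0\leq y\leq\pi k/2$, the terms $l\neq0$ contribute $\omega_n$. So both $Q(t_*)$ and $\norm Q_\infty$ equal $n^{\lambda''+o(1)}$.

We have $|t-t_*|\leq k^{-2}|y^2-y_*^2|$ and $\E\sum_j(1+y_j)^{-2h}\leq C$. By \eqref{eq:F}, w.h.p.:
\[
\tilde\nu[(t-t_*)^2Q]=\nu_n[(t-t_*)^2Q]\leq\frac{1}{nk^4}\sum_{j}(G\beta)^2(y_j)+\omega_n\leq\frac{n^{o(1)}}{nk^4}=o\Big(\frac{\delta^2Q(t_*)}{n}\Big).
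\]
Thus $\tilde\nu[Q\ind_{\{|t-t_*|>\delta\}}]=o(Q(t_*)/n)$, whereas $\tilde\nu Q=\nu_nQ\geq Q(t_*)/n$. By Markov's inequality, $Q=(1+o(1))Q(t_*)$ for $|t-t_*|\leq5\delta$. Both claims follow.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof1}

\subsection{Contribution of the endpoints}

We call the endpoint $0$ of coordinate $a$ \emph{active} if $m_a\geq Ns_a^{-1/2}$, and we call $[0,s_a]$ its \emph{zone}. Active endpoints at $1$ and their zones are defined by reflection. The next result shows that an active zone carries only a small fraction of the error.

\begin{prop}\label{prop:edge}
Assume \eqref{eq:new}. There is $c>0$ such that w.h.p., if the endpoint $0$ of coordinate $a$ is active, then for $\ell=\hat\ell$ and for $\ell=\ell^*$:
\[
\int_0^{s_a}|\ell_a|\,dq_a\leq n^{-c}\Big(\frac{m_a}n+\ce\Big),\qquad\text{where }\ce=\kl{f^0}{e^\ell}.
\]
\end{prop}

\begin{proof}
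Let $\tilde\nu$ be the $a$-th marginal of $e^\ell\mu$. Let $\bar\nu=\nu_n$ if $\ell=\hat\ell$, and $\bar\nu=\nu$ if $\ell=\ell^*$. By \eqref{eq:score}, $\tilde\nu$ and $\bar\nu$ agree on $\cp_{m_a}$. We work on the event of Lemma \ref{lem:samp}. Since $i\leq d_i$, condition \eqref{eq:new} implies $m_i^{2i}=o(nL^{2i-1})$ for all $i$.

\emph{Step 1: an upper bound on the components.} With $\alpha=1/(2d^2)$, we claim that:
\begin{equation}\label{eq:M}
\ell_i\leq M:=CL+n^{1-\alpha}\ce\quad\text{on }I,\text{ for all }i.
\end{equation}
By reflection it is enough to consider $t\leq1/2$. By \eqref{eq:b2}, $H\leq C+n^{1+o(1)}\ce$ and $\max\ell\leq C(L+\ce)$. Let $x_i=t$. Let $(x_j)_{j<i}$ be uniform order statistics on $[0,t]$, and $(x_j)_{j>i}$ uniform order statistics on $[1/2,1]$. For $j\neq i$, the law of $x_j$ has density at most $Ct^{1-i}$ with respect to $q_j$. Averaging the inequality $\ell_i(t)\leq\max\ell+\sum_{j\neq i}|\ell_j(x_j)|$ and using \eqref{eq:b1}, we get:
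\[
\ell_i(t)\leq C(L+t^{1-i}\ce).
\]
For $t\geq t_0:=n^{-2/(2i-1)}$, we have $t^{1-i}\leq n^{1-1/(2i-1)}$. For $t<t_0$, Markov's inequality gives $|\ell_i(t)-\ell_i(t_0)|\leq2m_i^2t_0H\leq n^{-1/(i(2i-1))+o(1)}H$. As $1/(i(2i-1))>\alpha$, this proves \eqref{eq:M}.

Set $Q=M-\ell_a$. Then $Q\in\cp_{m_a}$, $0\leq Q\leq nM$ on $I$, and $Q(x_a)\leq dM-\ell(x)$ on $\triangle$.

\emph{Step 2: an inequality between scales.} Let $\sigma_j=2^js_a$, and let $J$ be the largest integer with $\sigma_J^a\leq n^{\alpha/2-1}$. Then $J$ is of order $L$. Put:
\[
E_j=\bar\nu[Q\ind_{[0,\sigma_j]}],\qquad e_j=E_j-E_{j-1},\qquad S=M\sigma_J^a.
\]
Let $j_0=\lceil J/3\rceil$ and $j_1=\lfloor2J/3\rfloor$. We claim that:
\begin{equation}\label{eq:hole}
E_j\leq C\Big(S+\sum_{l=1}^J2^{-|j-l|/2}e_l\Big)\qquad\text{for }j_0\leq j\leq j_1.
\end{equation}
Apply Lemma \ref{lem:cut} with $s=\sigma_j$ and $k=m_a$, which is allowed because the endpoint is active. Since $\bar\nu\tilde Q=\tilde\nu\tilde Q$, we obtain:
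\[
cE_j\leq\bar\nu[\chi_sQ]\leq\tilde\nu[\chi_sQ]+C\cg_s(Q)(\bar\nu+\tilde\nu)\chi_s\leq Cs^a\big(M+\cg_s(Q)\big).
\]
The last step uses $Q\leq dM-\ell$, \eqref{eq:b3} and Lemma \ref{lem:samp}(a).

It remains to bound $s^a\cg_s(Q)$. Let $\varpi$ be one of the measures in the definition of $\cg_s$. The mass $p_l$ which it gives to $(\sigma_{l-1},\sigma_l]$, $1\leq l\leq J$, is at most $C2^{-|j-l|/2}$, and its density varies by a bounded factor on this interval. By Lemma \ref{lem:samp}(b), the $\varpi$-average of $s^aQ$ over the interval is at most $C2^{a|j-l|}(e_l+S)$. The rest of $I$ has mass $p_0\leq C2^{-J/6}\leq n^{-c}$, and there $s^aQ\leq nS$. By Jensen's inequality:
\[
s^a\exp(\varpi[\log Q])\leq(nS)^{p_0}\prod_{l=1}^J\big(C2^{a|j-l|}(e_l+S)\big)^{p_l}\leq C\Big(S+\sum_{l=1}^Jp_le_l\Big).
\]
For the second inequality we used $n^{p_0}\leq C$, $\sum_lp_l|j-l|\leq C$, and the inequality of arithmetic and geometric means. This proves \eqref{eq:hole}.

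\emph{Step 3: hole-filling.} For $\vartheta\in[0.9,1)$, set:
\[
\Sigma=(1-\vartheta)\sum_{j\geq j_0}\vartheta^{j-j_0}E_{\min(j,J)}=E_0+\sum_{l=1}^J\vartheta^{(l-j_0)_+}e_l.
\]
Use \eqref{eq:hole} for $j\leq j_1$ and the bound $E_J$ for $j>j_1$. Since $\vartheta^{j-j_0}\leq\vartheta^{(l-j_0)_+}0.9^{-|j-l|}$, we get:
\[
\Sigma\leq CS+C(1-\vartheta)\Sigma+\vartheta^{j_1-j_0}E_J,
\]
with $C$ independent of $\vartheta$. Fix $\vartheta$ so that $C(1-\vartheta)\leq1/2$. Then $E_1\leq\Sigma\leq CS+n^{-c}E_J$. By Lemma \ref{lem:samp}(b) and \eqref{eq:b1}, $E_J\leq E_1+C(S+\ce)$. Also $S\leq CLn^{\alpha/2-1}+n^{-\alpha/2}\ce$, while $m_a\geq n^{1/(2d)-o(1)}$ because the endpoint is active. So for some $c'>0$:
\begin{equation}\label{eq:press}
E_1+S\leq n^{-c'}(m_a/n+\ce).
\end{equation}

\emph{Step 4: conclusion.} We have $\int_0^{s_a}|\ell_a|\,dq_a\leq CS+\int_0^{s_a}Q\,dq_a$. If $\ell=\ell^*$, the last integral is at most $CE_1$, and we are done. If $\ell=\hat\ell$, then $Q\leq nE_1$ at every observation in $[0,2s_a]$. The hypothesis of Proposition \ref{prop:remez}(a) holds for some $b>0$. Take $\tau$ so small that $\Lambda_a(\tau/b)<c'/2$. By \eqref{eq:new}, $m_a$ is eventually smaller than the corresponding $k$. Hence w.h.p.:
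\[
\int_0^{s_a}Q\,dq_a\leq CL^{30d}\big(n^{c'/2}E_1+\omega_nM\big),
\]
and \eqref{eq:press} completes the proof.
\end{proof}

\subsection{Sufficiency of the condition}

Assume (i). Write $\hat D=\kl{f^0}{\hat f_{m,n}}$, $D^*=\kl{f^0}{f_m^*}$ and $u=\hat\ell-\ell^*$. Let $v^{(i)}=v_W$, where $W$ is the space of polynomials in $x_i$ of degree at most $m_i$. Since $P_nu\geq0$, \eqref{eq:repr} gives:
\[
\hat D=D^*-Pu\leq D^*+(P_n-P)u=D^*+\sum_{i=1}^dP[v^{(i)}u_i].
\]
By \eqref{eq:chris}, $K_W(x,x)\leq Cm_i^{2d_i}\leq CnL^{2d-1}$. Outside the active zones we have $K_W(x,x)\leq CnL^{-14d}$. Indeed, on $[s_i,1/2]$ this follows from \eqref{eq:dense}. If the endpoint $0$ is not active, then $w_{i,m_i}\leq Cm_i^{2i}\leq CnL^{-30d}$ on $[0,1/2]$. The other half of $I$ is symmetric.

By Lemma \ref{lem:v}, w.h.p.\ $|v^{(i)}|\leq L^C$ everywhere and $|v^{(i)}|=o(1)$ outside the active zones. Fix $\epsilon>0$. Outside these zones we use \eqref{eq:young}, together with the bound $P\rho(u_i)\leq C(\hat D+D^*)$ from \eqref{eq:b1}. Inside them we use Proposition \ref{prop:edge}. We get w.h.p.:
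\[
\hat D\leq D^*+C\epsilon(\hat D+D^*)+\frac1\epsilon\sum_{i=1}^dP[(v^{(i)})^2]+L^Cn^{-c}\Big(\frac{|m|}n+\hat D+D^*\Big),
\]
with $C$ independent of $\epsilon$. The sum is $O_\P(|m|/n)$ by \eqref{eq:repr}. Since $\hat D$ is finite and $\epsilon$ is arbitrary, (ii) follows. Lemma \ref{lem:bias} shows that (ii) implies (iii), and (iii) clearly implies (iv).

\subsection{Necessity of the condition}

\begin{prop}\label{prop:lower}
Under the assumptions of Proposition \ref{prop:remez}(b), suppose that $m_a\geq k$.
\begin{enumerate}
\item[(a)] If $\lambda'>6$, then w.h.p.\ $\kl{f^0}{\hat f_{m,n}}\geq n^{\lambda'/2-2d-3}$.
\item[(b)] If $a=d$ and all $m_i$ equal $k$, then for every $\lambda''\in(0,\lambda')$, w.h.p.\ $\kl{f^0}{\hat f_{m,n}}\geq n^{\lambda''-1-o(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
W.h.p.\ $k^2t_*=n^{o(1)}$, so $\epsilon:=3\delta/t_*=n^{-\lambda'/2+o(1)}$. The map $x\mapsto(1-\epsilon)x$ sends $\triangle$ into itself and has Jacobian $1-o(1)$. It sends $\{|x_a-t_*|\leq\delta\}$ into $\{\delta<|x_a-t_*|\leq5\delta\}$. By Proposition \ref{prop:remez}(b), the first set has $\hat P$-measure at least $(1-o(1))/n$ and the second has $\hat P$-measure $o(1/n)$. Also $\hat P(\hat\ell<-2L)\leq n^{-2}$. Hence there is $x\in\triangle$ with:
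\begin{equation}\label{eq:spike}
|x_a-t_*|\leq\delta,\qquad\hat\ell(x)\geq-2L,\qquad\hat\ell((1-\epsilon)x)\leq\hat\ell(x)-1.
\end{equation}
Let $H=\sum_i\norm{\hat\ell_i}_\infty$. Markov's inequality gives $1\leq2\epsilon n^2H$, and \eqref{eq:b2} yields (a).

For (b), the function $\varphi(\sigma)=\hat\ell(\sigma x)$ is defined on $[0,2]$, since $x_d=o(1)$. By Markov's inequality, $|\varphi''|\leq4x_d^2k^4H=n^{o(1)}H$. Suppose that $H\leq n^{\lambda''}$. Then $|\varphi''|\leq(L\epsilon)^{-2}$. By \eqref{eq:spike}, $\varphi'\geq1/\epsilon$ somewhere on $[1-\epsilon,1]$. Hence $\varphi'\geq1/(2\epsilon)$ on $[1,1+L^2\epsilon/4]$, and $\max\hat\ell\geq L^2/8-2L$. This contradicts the second bound of \eqref{eq:b2}. So $H>n^{\lambda''}$. The first bound of \eqref{eq:b2} gives (b), because $k^{2d}=n^{1+o(1)}$.
\end{proof}

Suppose that (i) fails. After a reflection if necessary, there are $a$ and $\tau>0$ such that $m_a^{2a}\geq2\tau nL^{2a-1}$ along a subsequence. Let $f^0$ be proportional to $e^{\kappa x_a}$. Then $d\nu/dt\sim b\,at^{a-1}$ at $0$, where $b\to0$ as $\kappa\to\infty$. So $\Lambda_a(\tau/b)$ can be made arbitrarily large. By Proposition \ref{prop:lower}(a), the loss then tends to infinity in probability along the subsequence, and (iv) fails. This completes the proof of Theorem \ref{theo:main}.

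Remark \ref{rem:blow} follows in the same way. Every $f^0$ satisfies the hypothesis of Proposition \ref{prop:remez}(b) for some $b$, and now $\tau$ can be taken arbitrarily large.

\subsection{Proof of Corollary \ref{cor:range}}

If $r_i\geq\gamma d_i$ for all $i$, take $m_i=\lceil n^{\gamma/(2r_i)}\rceil$. Then $m_i^{2d_i}=O(n)$, so \eqref{eq:rate} holds and gives the rate $n^{-\gamma}$.

Conversely, suppose that some sequence $m(n)$ achieves this rate. Then (iv) holds, so $m_i\leq n^{1/(2d_i)+o(1)}$ by Theorem \ref{theo:main}. Fix $i$, and let $f^0$ be proportional to $e^{h(x_i)}$, where:
\[
h(\sin^2(\theta/2))=\sin^{2r_i}\theta\,\sum_{j\geq1}j^{-2}2^{-jr_i}\cos(2^j\theta).
\]
Since $d/dt=(2/\sin\theta)\,d/d\theta$, the function $h$ is of class $C^{r_i}$ on $I$. Let $j$ be minimal with $2^{j-1}>m_i+2d+2r_i$. By orthogonality, for all $p\in\cp_{m_i}$:
\[
C\int|h-p|\,dq_i\geq\int_0^\pi(h-p)\sin^{2d}\theta\cos(2^j\theta)\,d\theta=c\,j^{-2}2^{-jr_i}.
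\]
By \eqref{eq:b1} and Jensen's inequality, $\kl{f^0}{f}\geq n^{-r_i/d_i-o(1)}$ for all $f\in\cf_m$. Hence $r_i/d_i\geq\gamma$. For equal regularities the condition reads $2r_i+1\geq2d$, that is $r_i\geq d$.

\section{Proof of Theorem \ref{theo:crit}}\label{sec:proof2}

Write $\hat D=\kl{f^0}{\hat f_{m,n}}$. The density of $X^1_d$ is equivalent to $f^0(0,\dots,0)\,d\,t^{d-1}$ at $0$, and the analogous statement holds for $1-X_1^1$. Proposition \ref{prop:lower}(b), applied at the corner where $f^0=b$, gives:
\begin{equation}\label{eq:low}
\hat D\geq n^{\lambda-1-\epsilon}\quad\text{w.h.p., for every }\epsilon>0.
\end{equation}

For the upper bound, fix $\lambda'>\lambda$ and $\Gamma=\lambda'+2$. Let $s=s_d$, $I_i=I_{i,s}$, $B=\triangle_s$ and $A=\triangle\setminus B$. We write $X\lesssim X'$ if $X\leq n^{o(1)}X'$ w.h.p., and $\norm\cdot$ for the norm of $\LL^2(P)$. By Lemma \ref{lem:samp}(a) and \eqref{eq:score}:
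\begin{equation}\label{eq:A}
P(A)+P_n(A)+\hat P(A)\lesssim1/n.
\end{equation}

\subsection{The linear term}

Let $\psi=\ind_B+n^{-\Gamma}\ind_A$. Let $K,v$ and $K',v'$ be the kernels and functions of \eqref{eq:repr} for the spaces $V_m$ and $\psi V_m$ respectively.

\begin{lem}\label{lem:lin}
We have $\norm v_\infty+\norm{v'}_\infty\lesssim1$, and w.h.p.\ $\max_B(|v|+|v'|)=o(1)$. Moreover:
\[
P[v^4]+\norm{v-v'}^2\lesssim1/n,\qquad P[\ind_B(v')^2]=(1+o_\P(1))|m|/n.
\]
\end{lem}

\begin{proof}
We first show that for all $p\in\cp_k$:
\begin{equation}\label{eq:large}
q_i\Big(\Big\{t\in I_i,\ |p(t)|\geq\tfrac12\max_{I_i}|p|-\omega_n\norm p_\infty\Big\}\Big)\geq cL^{12d}/n.
\end{equation}
Apply \eqref{eq:cell} on a cell inside $I_i$ which contains a maximum point. The set then contains an interval of length $1/(4L^2)$ in $y$. If this interval meets the half of $I$ from which an endpoint was removed, \eqref{eq:dense} gives the bound. At all other endpoints the density of $q_i$ vanishes to order at most $d-2$. The measure is then at least $c(kL^2)^{-2(d-1)}$, which is larger.

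By Lemma \ref{lem:comp} and \eqref{eq:chris}, $K(x,x)\leq C\sum_iw_{i,k}(x_i)$. Hence $K(x,x)\leq Ck^{2d}$ and, by integration, $\int K(x,x)^2P(dx)\leq Ck^{2d}L$. From the formula $K'(x,x)=\sup_{w\in V_m}(\psi w)^2(x)/\norm{\psi w}^2$ we see that $K'(x,x)\leq K(x,x)$ on $A$, and $K(x,x)\leq K'(x,x)$ on $B$. For $w\in V_m$, \eqref{eq:large} and Lemma \ref{lem:comp} give:
\[
\max_Bw^2\leq CnL^{-12d}P[\ind_Bw^2]+\omega_n\norm w_\infty^2,
\]
and $\norm w_\infty^2\leq Ck^{2d}n^{2\Gamma}\norm{\psi w}^2$. So $K'(x,x)\leq CnL^{-12d}$ on $B$. Lemma \ref{lem:v} now gives the uniform bounds on $v$ and $v'$, as well as $P[v^4]\lesssim1/n$.

Let $\Pi$ and $\Pi'$ be the orthogonal projections on $V_m$ and $\psi V_m$. They have the same rank, and $\norm{w-\Pi'w}\leq\norm{\ind_Aw}$ for $w\in V_m$. In Hilbert-Schmidt norm, we get:
\[
n\,\E\norm{v-v'}^2\leq\norm{\Pi-\Pi'}^2_{HS}=2\norm{(1-\Pi')\Pi}^2_{HS}\leq2\int_AK(x,x)P(dx)\leq n^{o(1)}.
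\]
Finally, $n\norm v^2=n^{-1}\sum_{j,l}(K(X^j,X^l)-1)$ has mean $|m|$. Its variance is at most $2|m|+n^{-1}\int K(x,x)^2P(dx)=o(|m|^2)$. Since $\norm{\ind_Bv'-v}^2\lesssim1/n$ by \eqref{eq:A}, the last claim follows.
\end{proof}

\subsection{The remainder}

Take $g$ from Lemma \ref{lem:bias}. As $r_i\geq d$, we have $\norm{g-\ell^0}^2\leq C/n$. Set:
\[
u=\hat\ell-\ell^0,\qquad w=\hat\ell-g-v\in V_m,\qquad H=\sum_i\norm{\hat\ell_i}_\infty,\qquad\Theta=1+n^{1-\Gamma}H.
\]
We have $\hat Pw=P_nw$ and $P_n[\psi w]=P[(1+v')\psi w]$. Since $\norm{w-\hat\ell}_\infty\lesssim1$, it follows that w.h.p.:
\begin{equation}\label{eq:split}
P[\ind_B(e^u-1-v')w]-P_n[\ind_Aw]=-\hat P[\ind_Aw]+O(\Theta/n).
\end{equation}
On $B$, define $y=u-\log(1+v')$ and $z=y-w=g-\ell^0+v-\log(1+v')$. By Lemma \ref{lem:lin}, $z$ is bounded w.h.p., and $P[\ind_Bz^2]\lesssim1/n$. The first integrand in \eqref{eq:split} equals $(1+v')(e^y-1)(y-z)$. Distinguishing the cases $|y|\geq2|z|$ and $|y|<2|z|$, we see that:
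\[
(e^y-1)(y-z)\geq\tfrac12y(e^y-1)-Cz^2\geq\tfrac12\phi(y)-Cz^2.
\]
Let $M=\max\hat\ell\geq0$. By \eqref{eq:b2}, $M\lesssim\Theta$. So \eqref{eq:split}, \eqref{eq:b3} and \eqref{eq:A} give:
\begin{equation}\label{eq:energy}
P[\ind_B\phi(y)]+P_n[\ind_A(M-\hat\ell)]\lesssim\Theta/n.
\end{equation}
Both terms on the left are non-negative.

The first term yields $P[\ind_B\rho(w)]\lesssim\Theta/n$. By Lemma \ref{lem:comp} and \eqref{eq:large}, we get $\max_{I_i}|w_i|\lesssim\Theta$. Hence $\max_{I_i}|\hat\ell_i|\lesssim\Theta$ for all $i$.

If $x\in\triangle$ and $x_d<s$, then $x_i\in I_i$ for all $i<d$, so $|\hat\ell(x)-\hat\ell_d(x_d)|\lesssim\Theta$. It follows that $\max_I\hat\ell_d\lesssim\Theta$. By the second term of \eqref{eq:energy}, it also follows that $-\hat\ell_d(X_d^j)\lesssim\Theta$ uniformly over the observations with $X^j_d<s$. The remaining observations in $[0,2s]$ lie in $I_d$, so they satisfy the same bound. Proposition \ref{prop:remez}(a), applied to $\max_I\hat\ell_d-\hat\ell_d$, gives $\max_{[0,s]}|\hat\ell_d|\lesssim n^{\lambda'}\Theta$. By reflection, the same holds for $\hat\ell_1$ on $[1-s,1]$. Thus:
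\[
H\lesssim n^{\lambda'}\Theta=n^{\lambda'}+H/n.
\]
Therefore $H\lesssim n^{\lambda'}$ and $\Theta\lesssim1$.

\subsection{Conclusion}

Recall that $\hat D=P\phi(u)$. On $B$ we have the identity:
\[
\phi(u)=\big(v'-\log(1+v')\big)+(1+v')\phi(y)+v'y,
\]
and $|v'y|\leq L\rho(y)+(v')^2/L$ by \eqref{eq:young}. So Lemma \ref{lem:lin} and \eqref{eq:energy} give:
\[
P[\ind_B\phi(u)]=(1+o_\P(1))\frac{|m|}{2n}.
\]
On $A$, \eqref{eq:A} gives:
\[
0\leq P[\ind_A\phi(u)]\leq\hat P(A)+P(A)\norm u_\infty\lesssim n^{\lambda'-1}.
\]
Here $\lambda'>\lambda$ is arbitrary, and $|m|=n^{1/(2d)+o(1)}$. If $\lambda\leq1/(2d)$, the last two displays give \eqref{eq:crit}. If $\lambda>1/(2d)$, they give it together with \eqref{eq:low}.

\section{Proof of Theorem \ref{theo:adapt}}\label{sec:proof3}

In this section the constants depend only on $d$, $r$ and $\kappa$. By convexity and the chain rule for the Kullback-Leibler divergence, the progressive mixture satisfies, for all $1\leq k,l\leq n$ (see \cite{Ca,Ya}):
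\begin{equation}\label{eq:mix}
\E\,\kl{f^0}{\bar f}\leq\E\,\kl{f^0}{\tilde f_{k,l}}+\frac{(k+l)\log2}{n_2+1}.
\end{equation}
The choice $k=l=1$ shows that the risk is bounded, so we may assume that $n$ is large. Let $k=\lceil n^{1/(2\min(r)+1)}\rceil$ and $m=(k,\dots,k)$. Take $g$ from Lemma \ref{lem:bias}, and fix an integer $l=l(d,r,\kappa)\geq2\norm g_\infty$. Write $\tilde f_{k,l}=e^{\tilde\ell}$ and $\tilde D=\kl{f^0}{\tilde f_{k,l}}$.

Since $\norm{\tilde\ell}_\infty\leq l$, we have $\norm{\tilde\ell-\ell^0}^2\leq C\tilde D$, with the norm of $\LL^2(P)$. Let $v=v_{V_m}$ be computed from the first $n_1$ observations. The density $e^g$ competes in the definition of $\tilde f_{k,l}$, so:
\[
\tilde D\leq\kl{f^0}{e^g}+P[v(\tilde\ell-g)]\leq Ck^{-2\min(r)}+C\norm v\big(\tilde D^{1/2}+k^{-\min(r)}\big).
\]
By \eqref{eq:repr}, $\E\tilde D\leq C(k^{-2\min(r)}+k/n)$. Inserting this in \eqref{eq:mix} proves the theorem.

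\end{document}
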